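\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{Ent}

\title[Volume growth of Hilbert geometries]{A short proof of the volume growth formula for Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berck, Bernig and Vernicos expressed the volume of large balls in the Hilbert geometry of a $C^{1,1}$ convex body through its centro-projective area. A short proof of their formula is given, which applies to every convex body. It rests on an $L^2$ estimate for the volume density, obtained by a single change of variables. The upper bound $n-1$ for the volume entropy is an immediate consequence. In the plane, the same estimate improves their bound $\frac{2}{3-d}$ to the sharp bound $\frac{2d}{1+d}$, with $d$ the upper Minkowski dimension of the set of extreme points.
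\end{abstract}

\maketitle

\section{Introduction}

Hilbert observed that the cross-ratio formula for the distance in Klein's model of hyperbolic space defines a metric inside any convex body $K\subset\dR^n$, $n\geq2$. One way to compare such a \emph{Hilbert geometry} with hyperbolic space is to measure its large balls. Fix an origin $o\in\inte K$ and write $B(r)$ for the metric ball of radius $r$ about $o$. The upper and lower \emph{volume entropies} are
\begin{displaymath}
 \overline{\ent}\,K:=\limsup_{r\to\infty}\frac{\log\vol B(r)}{r},\qquad
 \underline{\ent}\,K:=\liminf_{r\to\infty}\frac{\log\vol B(r)}{r}.
\end{displaymath}
We write $\ent K$ when they agree. Here $\vol$ is Busemann's volume, but the proofs below apply unchanged to the other usual Finsler volumes.

Hyperbolic space has entropy $n-1$. B.~Colbois \& P.~Verovic \cite{cv} obtained the same value for $C^2$ bodies of positive curvature. G.~Berck, A.~Bernig \& C.~Vernicos \cite{bbv} then identified the leading coefficient of the volume. For $p\in\partial K$, let $a(p)>0$ be the number such that $-a(p)p\in\partial K$. Let $\nu(p)$ be the outer unit normal and $k(p)$ the Gauss curvature. Both exist almost everywhere for the surface measure $dA$.

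\begin{definition*}[\cite{bbv}]
The \emph{centro-projective area} is the integral
\begin{displaymath}
 \cA_p(K):=\int_{\partial K}\frac{\sqrt k}{\langle p,\nu\rangle^{\frac{n-1}{2}}}\left(\frac{2a}{1+a}\right)^{\frac{n-1}{2}}dA.
\end{displaymath}
\end{definition*}

\begin{theorem*}[\bf G.~Berck, A.~Bernig \& C.~Vernicos \cite{bbv}]
A body of class $C^{1,1}$ satisfies
\begin{equation}\label{eq_main}
 \lim_{r\to\infty}\frac{\vol B(r)}{\sinh^{n-1}r}=\frac{\cA_p(K)}{n-1},
\end{equation}
the limit is positive, and $\ent K=n-1$. Any convex body with $\cA_p(K)\neq0$ has lower entropy at least $n-1$.
\end{theorem*}

They also proved \eqref{eq_main} whenever the square root of a certain \emph{pseudo-Gauss curvature} is integrable, which covers all plane bodies. J.~Cristina \& L.~Merlin \cite{cm} adapted the argument to boundaries of class $C^1\cap W^{2,q}$, $q\geq n-1$.

For general bodies, the inequality $\overline{\ent}\,K\leq n-1$ is stated in \cite{bbv} as a conjecture. C.~Vernicos \cite{ver} settled it for $n=3$. It was proved in all dimensions by N.~Tholozan \cite{tho}, using hyperbolic affine spheres, and by C.~Vernicos \& C.~Walsh \cite{vw}, using approximation by polytopes with few flags. D.~Faifman \cite{fai} found another proof for unconditional bodies.

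We give a short proof of a statement which contains both the theorem above and this inequality. To our knowledge, \eqref{eq_main} was not previously known in this generality.

\begin{theorem*}[\bf First Main Theorem]
For every convex body $K$, the area $\cA_p(K)$ is finite and \eqref{eq_main} holds. Hence $\overline{\ent}\,K\leq n-1$, and $\ent K=n-1$ whenever $\cA_p(K)\neq0$. The last condition is satisfied if $K$ is $C^{1,1}$.
\end{theorem*}

As in \cite{bbv}, we find the limit of the rescaled volume density along almost every ray from $o$, and then integrate. In \cite{bbv} the first step takes a localization result, a computation on paraboloids and a comparison with inner and outer paraboloids. Here it comes down to solving a quadratic equation. For the second step, \cite{bbv} constructs a majorant from the pseudo-Gauss curvature. Its integrability is deduced from a rolling theorem in the $C^{1,1}$ case, and from a theorem of C.~Sch\"utt \& E.~Werner \cite{sw} in the plane. We need none of this. The square of the density is at most a constant times the Jacobian of an injective map. The rescaled densities are therefore bounded in $L^2$, which is enough to pass to the limit.

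The map is the gradient of a classical function, the universal barrier of Yu.~Nesterov \& A.~Nemirovskii \cite{nn}, an affine version of the logarithm of the Koszul--Vinberg characteristic function. That its Hessian controls the Hilbert norm is a form of the Dikin ellipsoid inclusion \cite{nn}; we prove it directly in a few lines. The device of integrating the Hessian determinant of a logarithmic Laplace transform by a change of variables is borrowed from B.~Klartag \cite{kla}.

The $L^2$ bound also yields the other main result of \cite{bbv}, the plane inequality $\overline{\ent}\,K\leq\frac{2}{3-d}$, in a stronger form.

\begin{theorem*}[\bf Second Main Theorem]
If $n=2$ and the set $\ex K$ of extreme points has upper Minkowski dimension $d$, then
\begin{displaymath}
 \overline{\ent}\,K\leq\frac{2d}{1+d}\leq\frac{2}{3-d}\leq1.
\end{displaymath}
\end{theorem*}

The value $\frac{2d}{1+d}$ already appears in \cite{cm}. For each $0<d<1$, it is shown there to be the entropy of a body whose extreme points form a Cantor set of dimension $d$. The first inequality is thus sharp.

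\subsection*{Plan of the paper}
Section \ref{sec_prelim} fixes the notation and establishes the pointwise limit and the $L^2$ bound. Section \ref{sec_bounds} deduces the two main theorems. Apart from elementary convexity and standard measure theory, the only result used without proof is Alexandroff's theorem, which is already needed to define $\cA_p$.

\section{Preliminaries on convex bodies and their Hilbert volume}
\label{sec_prelim}

\subsection{Convex bodies}
Throughout, $K\subset\dR^n$ is compact and convex, with $o\in\inte K$. Neither side of \eqref{eq_main} changes when $K$ is dilated, so we assume that $K$ contains the Euclidean unit ball, whose volume is denoted by $\omega_n$. The letter $C$ stands for constants which depend on $K$ and may change from line to line.

Call $p\in\partial K$ \emph{smooth} if, for some unit vector $\nu$, the body $K$ coincides near $p$ with
\begin{equation}\label{eq_smooth}
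 \{p+w-z\nu:\ w\in\nu^\perp,\ z\geq f(w)\},\qquad f(w)=\tfrac12Q(w)+o(|w|^2),
\end{equation}
where $Q\geq0$ is a quadratic form on $\nu^\perp$. Then $\nu(p)=\nu$ and $k(p)=\det Q$.

\begin{theorem}[\bf A.D.~Alexandroff \cite{ale}]
Almost every boundary point of a convex body is smooth.
\end{theorem}

Put $m(p):=\langle p,\nu(p)\rangle\geq1$ and let $d\mu:=m\,dA$, a finite measure on $\partial K$. In the polar coordinates $x=\lambda p$, Lebesgue measure $\cL$ is given by
\begin{equation}\label{eq_polar}
 dx=\lambda^{n-1}\,d\lambda\,d\mu(p).
\end{equation}

\subsection{Hilbert geometries}
For $x\in\inte K$, let
\begin{displaymath}
 F_x(v):=\inf\{u>0:x+v/u\in K\},\qquad \|v\|_x:=\tfrac12\bigl(F_x(v)+F_x(-v)\bigr).
\end{displaymath}
The norms $\|\cdot\|_x$ form the Finsler metric of the Hilbert geometry. The Busemann density of a norm $N$ is $\sigma[N]:=\omega_n/\cL(\{N\leq1\})$. We use only that it increases with $N$ and that
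\begin{equation}\label{eq_axioms}
 \sigma[N\circ L]=|\det L|\,\sigma[N],\qquad \sigma[\sqrt q\,]=\sqrt{\det q}
\end{equation}
for invertible linear maps $L$ and positive definite quadratic forms $q$. The measure $\vol$ has the continuous density $\sigma(x):=\sigma[\|\cdot\|_x]$. We work with its rescaled version
\begin{displaymath}
 g_t(p):=t^{\frac{n+1}{2}}(1-t)^{n-1}\sigma\bigl((1-t)p\bigr),\qquad p\in\partial K,\quad 0<t\leq1.
\end{displaymath}

By the cross-ratio formula, the Hilbert distance from $o$ to $(1-t)p$ is $\frac12\log\frac{1+a-t}{at}$. With $\epsilon:=e^{-2r}$, this point lies in $B(r)$ exactly when $t\geq\epsilon\frac{1+a}{a+\epsilon}$, and then $t\geq\epsilon$. Hence \eqref{eq_polar} gives
\begin{equation}\label{eq_ball}
 \vol B(r)=\int_\epsilon^1t^{-\frac{n+1}{2}}\int_{\left\{t\geq\epsilon\frac{1+a}{a+\epsilon}\right\}}g_t\,d\mu\,dt.
\end{equation}

\subsection{Two estimates for Busemann's density}
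The limit in the first proposition is due to \cite{bbv}. We obtain it from the parabolic rescaling familiar from Dupin's indicatrix.

\begin{proposition}\label{prop_limit}
At every smooth point $p$,
\begin{displaymath}
 \lim_{t\to0}g_t(p)=g_0(p):=\frac{\sqrt{k(p)}}{(2m(p))^{\frac{n+1}{2}}}.
\end{displaymath}
\end{proposition}

\begin{proof}
Write vectors as $v=w+s\nu$ with $w\perp\nu$; in particular $p=p'+m\nu$. Set
\begin{displaymath}
 L_tv:=\sqrt t\,w+ts\nu,\qquad N_t(v):=\|L_tv\|_{(1-t)p}.
\end{displaymath}
As $\det L_t=t^{\frac{n+1}{2}}$, we have $g_t(p)=(1-t)^{n-1}\sigma[N_t]$.

Fix $v$ and $u>0$. Then
\begin{displaymath}
 (1-t)p+\frac{L_tv}{u}=p+\Bigl(\frac{\sqrt t}{u}\,w-tp'\Bigr)-t\Bigl(m-\frac su\Bigr)\nu,
\end{displaymath}
and the value of $f$ at the tangential term is $tQ(w)/(2u^2)+o(t)$. By \eqref{eq_smooth}, for small $t$ this point is in $K$ if $2mu^2-2su-Q(w)$ is positive, and outside $K$ if it is negative. The roots of this polynomial in $u$ satisfy $u_-\leq0\leq u_+$, so
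\begin{displaymath}
 \lim_{t\to0}F_{(1-t)p}(L_tv)=u_+=\frac{s+\sqrt{s^2+2mQ(w)}}{2m}.
\end{displaymath}
Averaging over $v$ and $-v$, we find
\begin{displaymath}
 N_t(v)^2\to q(v):=\frac{s^2}{4m^2}+\frac{Q(w)}{2m},\qquad\text{where }\det q=\frac{k}{(2m)^{n+1}}.
\end{displaymath}
Pointwise convergence of convex functions on $\dR^n$ is uniform on the unit sphere. So for each $\theta>0$ and all small $t$,
\begin{displaymath}
 q-\theta|\cdot|^2\leq N_t^2\leq q+\theta|\cdot|^2.
\end{displaymath}
Monotonicity and \eqref{eq_axioms} now give $\sigma[N_t]\to\sqrt{\det q}$. (If $\det q=0$, only the upper bound is used.)
\end{proof}

The second proposition is what replaces all regularity assumptions.

\begin{proposition}\label{prop_square}
For $0<t<1$,
\begin{displaymath}
 \int_{(1-t)K}\sigma(x)^2\,dx\leq\omega_n\left(\frac{2n}{t}\right)^n.
\end{displaymath}
\end{proposition}

\begin{proof}
Let $h_x(\xi):=\max_{y\in K}\langle\xi,y-x\rangle$. If $x\in(1-t)K$, then $K-x\supset tK$, and so $h_x(\xi)\geq t|\xi|$. We may therefore define on $\inte K$
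\begin{displaymath}
 \psi(x):=\log\int_{\dR^n}e^{-h_x(\xi)}\,d\xi
\end{displaymath}
and differentiate under the integral sign. Since $h_x(\xi)=h_o(\xi)-\langle\xi,x\rangle$, the gradient and the Hessian form $H_x$ of $\psi$ are the mean and the covariance of the probability density $\rho:=e^{-h_x-\psi(x)}$:
\begin{displaymath}
 \nabla\psi(x)=\bar\xi:=\int\xi\,\rho(\xi)\,d\xi,\qquad H_x(v)=\int\langle\xi-\bar\xi,v\rangle^2\rho(\xi)\,d\xi.
\end{displaymath}
In particular $H_x$ is positive definite, so $\nabla\psi$ is injective.

Given $v\neq0$, a support hyperplane of $K$ at $x+v/F_x(v)$ provides a vector $\eta$ with $h_x(\eta)=1$ and $\langle\eta,v\rangle=F_x(v)$. As $h_x$ is subadditive, $\rho(\xi+\eta)\geq\rho(\xi)/e$. Replacing $\xi$ by $\xi+\eta$ in the integral, we get
\begin{displaymath}
 H_x(v)\geq\frac1e\int\bigl(\langle\xi-\bar\xi,v\rangle+F_x(v)\bigr)^2\rho(\xi)\,d\xi=\frac{H_x(v)+F_x(v)^2}{e}.
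\end{displaymath}
Since $e<3$, this gives $F_x(\pm v)^2\leq2H_x(v)$. Hence $\|v\|_x^2\leq2H_x(v)$ and
\begin{displaymath}
 \sigma(x)^2\leq2^n\det H_x.
\end{displaymath}

Next, differentiating $\int e^{-sh_x}=s^{-n}\int e^{-h_x}$ at $s=1$ shows that $\int h_x\rho=n$. For $x\in(1-t)K$ it follows that $|\nabla\psi(x)|\leq\int|\xi|\rho\leq n/t$. By the change of variables formula,
\begin{displaymath}
 \int_{(1-t)K}\det H_x\,dx=\cL\bigl(\nabla\psi((1-t)K)\bigr)\leq\omega_n\left(\frac nt\right)^n.\qedhere
\end{displaymath}
\end{proof}

\begin{corollary}\label{cor_square}
The functions $g_t$, $0<t\leq1$, are bounded in $L^2(\mu)$, and $g_t\to g_0$ in $L^1(\mu)$ as $t\to0$.
\end{corollary}

\begin{proof}
As $\sigma$ is bounded on $\frac12K$, we may assume $t\leq\frac12$. For $x\in\inte K$ and $\frac12\leq c\leq1$ we have $K-cx\supset c(K-x)$, whence $\sigma(cx)\leq2^n\sigma(x)$. Thus $\sigma((1-t)p)\leq2^n\sigma(\lambda p)$ for $1-t\leq\lambda\leq1-\frac t2$. Squaring and integrating with \eqref{eq_polar}, we obtain
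\begin{displaymath}
 t\int_{\partial K}\sigma\bigl((1-t)p\bigr)^2d\mu\leq C\int_{(1-\frac t2)K}\sigma^2\,dx\leq Ct^{-n}.
\end{displaymath}
This is the first claim. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_ui}
 \int_Eg_t\,d\mu\leq C\sqrt{\mu(E)}
\end{equation}
for all Borel sets $E\subset\partial K$. So the $g_t$ are uniformly integrable, and the second claim follows from Proposition \ref{prop_limit} and Vitali's convergence theorem.
\end{proof}

\begin{remark*}
A reader interested only in $C^{1,1}$ bodies may skip Proposition \ref{prop_square}. For such a body, $f(w)\leq C|w|^2$ near $0$, uniformly in $p$. So there are $c,t_0>0$ such that $p+c\sqrt t\,w-t\nu\in K$ for all $p$, all unit vectors $w\perp\nu$ and all $t\leq t_0$. Combining this point with $(1-t)\nu\in K$, with weights $1-t$ and $t$, gives $(1-t)(p+c\sqrt t\,w)\in K$. Also $(1-t)p\pm t\nu\in K$. For small $t$ we thus have $N_t(w)\leq2/c$ and $N_t(\nu)\leq1$, and the $g_t$ are uniformly bounded.
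\end{remark*}

\section{Volume growth and entropy bounds}
\label{sec_bounds}

\subsection{Arbitrary dimension}
The next theorem and its corollary make up the First Main Theorem.

\begin{theorem}\label{thm_main}
Every convex body $K$ satisfies
\begin{displaymath}
 \lim_{r\to\infty}\frac{\vol B(r)}{\sinh^{n-1}r}=\frac{\cA_p(K)}{n-1}<\infty.
\end{displaymath}
Consequently $\overline{\ent}\,K\leq n-1$, and $\ent K=n-1$ if $\cA_p(K)\neq0$.
\end{theorem}

\begin{proof}
The substitution $t=\epsilon s$ in \eqref{eq_ball} gives
\begin{displaymath}
 \frac{\vol B(r)}{e^{(n-1)r}}=\int_1^{1/\epsilon}s^{-\frac{n+1}{2}}\int_{\left\{s\geq\frac{1+a}{a+\epsilon}\right\}}g_{\epsilon s}\,d\mu\,ds.
\end{displaymath}
For fixed $s$, the domain of the inner integral decreases to $\{s\geq\frac{1+a}{a}\}$ as $\epsilon\downarrow0$. By Corollary \ref{cor_square}, the inner integral is uniformly bounded and tends to the integral of $g_0$ over that set. Since $s^{-\frac{n+1}{2}}$ is integrable on $[1,\infty)$, dominated convergence and Fubini's theorem yield the finite limit
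\begin{align*}
 \int_{\partial K}g_0\int_{\frac{1+a}{a}}^\infty s^{-\frac{n+1}{2}}\,ds\,d\mu
 &=\frac{2}{n-1}\int_{\partial K}\frac{\sqrt k}{(2m)^{\frac{n+1}{2}}}\left(\frac{a}{1+a}\right)^{\frac{n-1}{2}}m\,dA\\
 &=\frac{\cA_p(K)}{2^{n-1}(n-1)}.
\end{align*}
Finally, $\sinh r\sim e^r/2$.
\end{proof}

\begin{corollary}
If $K$ is $C^{1,1}$, then $\cA_p(K)>0$ and $\ent K=n-1$.
\end{corollary}

\begin{proof}
As in \cite{bbv}, it suffices to see that $k$ has positive integral. The Gauss map $\nu\colon\partial K\to S^{n-1}$ is Lipschitz and onto, and its Jacobian equals $k$ almost everywhere. The area formula gives $\int_{\partial K}k\,dA\geq n\omega_n$.
\end{proof}

\subsection{Plane bodies}
The upper Minkowski dimension of a bounded set is the infimum of the $D>0$ such that the set can be covered by $O(\ell^{-D})$ discs of radius $\ell$ as $\ell\to0$. For $\ex K$ it is at most $1$, because $\partial K$ has finite length. The inequality $\frac{2d}{1+d}\leq\frac{2}{3-d}$ amounts to $(1-d)^2\geq0$. The Second Main Theorem thus reduces to the following statement. As in \cite{bbv}, we split the boundary according to the distance from $\ex K$.

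\begin{theorem}
If $n=2$ and $\ex K$ has upper Minkowski dimension $d$, then $\overline{\ent}\,K\leq\frac{2d}{1+d}$.
\end{theorem}

\begin{proof}
Theorem \ref{thm_main} covers the case $d=1$. Otherwise fix $D$ with $d<D<1$, and allow the constants to depend on $D$. Let $\delta(p)$ be the Euclidean distance from $p\in\partial K$ to $\ex K$. For $\ell\leq1$, the set $\{\delta\leq\ell\}$ is covered by $C\ell^{-D}$ discs of radius $2\ell$. Each of them meets the convex curve $\partial K$ in length at most $4\pi\ell$. Therefore
\begin{equation}\label{eq_near}
 \mu(\{\delta\leq\ell\})\leq C\ell^{1-D},
\end{equation}
and this also holds for $\ell\geq1$ because $\mu$ is finite. Writing $1/\delta=\int_\delta^\infty u^{-2}du$, we deduce
\begin{equation}\label{eq_far}
 \int_{\{\delta>\ell\}}\frac{d\mu}{\delta}\leq\int_\ell^\infty\frac{\mu(\{\delta\leq u\})}{u^2}\,du\leq C\ell^{-D}.
\end{equation}

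Let $t\leq\frac12$. A point $p$ with $\delta=\delta(p)>0$ lies on an edge of $K$, whose endpoints are extreme. So $p\pm\delta w\in K$, where $w$ is a unit vector along the edge. With $x=(1-t)p$, the four points $x\pm\frac\delta2w$ and $x\pm tp$ then belong to $K$. The matrix $L$ with columns $\frac\delta2w$ and $tp$ thus satisfies $\|Lv\|_x\leq\sqrt2\,|v|$, and $|\det L|=\frac12\delta tm\geq\frac12\delta t$. By \eqref{eq_axioms}, $\sigma(x)\leq4/(\delta t)$, and hence $g_t(p)\leq4\sqrt t/\delta$.

Use this bound and \eqref{eq_far} on $\{\delta>\ell\}$, and use \eqref{eq_ui} and \eqref{eq_near} on $\{\delta\leq\ell\}$. For $\ell=t^{\frac1{1+D}}$ the result is
\begin{displaymath}
 \int_{\partial K}g_t\,d\mu\leq C\sqrt t\,\ell^{-D}+C\ell^{\frac{1-D}{2}}\leq Ct^{\frac12-\frac{D}{1+D}}.
\end{displaymath}
The final bound is trivially valid for $\frac12\leq t\leq1$ as well. By \eqref{eq_ball},
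\begin{displaymath}
 \vol B(r)\leq C\int_{e^{-2r}}^1t^{-1-\frac{D}{1+D}}\,dt\leq Ce^{\frac{2D}{1+D}r}.
\end{displaymath}
Letting $D$ decrease to $d$ completes the proof.
\end{proof}

\end{document}
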